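\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem*{thm*}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\VR}{\mathcal{V}_{\mathcal{R}}}
\newcommand{\lm}{\ell_{\min}}
\newcommand{\vl}{\vec{\ell}}
\newcommand{\LL}{\mathbf{L}}
\newcommand{\sreg}{\Sigma^{\mathrm{reg}}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title[Mean value and distribution of Robin--Neumann gaps]{The mean value and the distribution of Robin--Neumann gaps on quantum graphs}
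\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Abstract}

We study how the eigenvalues of a compact quantum graph move when its vertex conditions are changed. We find the sum of the first $N$ Robin--Neumann gaps up to an error of optimal order, uniformly over all graphs, all self-adjoint vertex conditions and all coupling strengths. For any two Schr\"odinger operators on the same graph, we decide whether the differences of their eigenvalues have a Ces\`aro mean, and we compute it.

We then describe the limiting distribution of the gaps. For rationally independent edge lengths it is absolutely continuous, apart from an explicit atom at zero caused by loops. This proves a corrected form of a conjecture of Band, Schanz and Sofer, which is false as stated. We also show that Sofer's conjecture on subsequences converging to the mean holds for graphs without loops and fails in general.

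\section{Introduction}

A change of boundary conditions moves the eigenvalues of a Laplacian by amounts which fluctuate irregularly, but whose average is governed by the geometry. Rudnick, Wigman and Yesha \cite{RWY} computed this average for the passage from Neumann to Robin conditions on a planar domain. Rivi\`ere and Royer \cite{RR} treated star graphs.

For a general metric graph $\Gamma$ of total length $L$, place a $\delta$ coupling of strength $\sigma$ at each vertex of a set $\VR$. The resulting shift $d_n(\sigma)$ of the $n$th eigenvalue is called the Robin--Neumann gap. Our starting point is the following result of Sofer's thesis, which also appears in his work with Band and Schanz.

\begin{thm*}[\cite{Sof,BSS}]
For every $\sigma\in\R$,
\begin{equation}\label{eq:old}
\lim_{N\to\infty}\frac1N\sum_{n=1}^N d_n(\sigma)=\frac{2\sigma}{L}\sum_{v\in\VR}\frac1{\deg(v)}.
\end{equation}
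\end{thm*}

Bifulco and Kerner extended \eqref{eq:old} to bounded potentials and to $\delta'$ couplings \cite{BK1,BK2}. They also showed that the mean diverges when $\delta'$ couplings are compared with anti-Kirchhoff conditions. All these proofs integrate a local Weyl law along a path of operators. That law comes from an ergodic theorem or from heat kernel asymptotics \cite{BHJ}, and no rate of convergence is obtained. An arctangent law for the running average of the gaps appears in \cite{BSS}, to our knowledge without an error bound. Finer asymptotics, including a regularized trace formula, were proved by Freitas and Lipovsk\'y \cite{FL} for vertex conditions with no Dirichlet part. This class excludes the $\delta$ couplings at vertices of degree at least two.

Beyond the mean, it is shown in \cite{BSS} that for $\sigma>0$
\begin{equation}\label{eq:BSS}
0\le d_n(\sigma)<4\sigma/\lm,
\end{equation}
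where $\lm$ is the length of the shortest edge, and that the gaps have a limiting distribution $\mu_\sigma$. Two conjectures were made.
\begin{itemize}
\item[(C1)] If some ratio of edge lengths is irrational, then $\mu_\sigma$ is absolutely continuous \cite[Section 1.2]{BSS}.
\item[(C2)] If the edge lengths are rationally independent, then a subsequence of $d_n(\sigma)$ converges to the mean \eqref{eq:old} \cite[Section 8.1]{Sof}.
\end{itemize}

For the mean value, we replace \eqref{eq:old} by an estimate with an absolute constant (Theorem \ref{thm:mean}). It holds for all self-adjoint vertex conditions and all coupling strengths, and its error has optimal order throughout this range. It rests on a local Weyl law with a uniform remainder (Theorem \ref{thm:weyl}). We then characterize the pairs of operators, with arbitrary vertex conditions and integrable potentials, for which a mean value exists (Theorem \ref{thm:pairs}). This includes the $\delta_s$ family, which was left open in \cite[Section 8.3]{Sof}.

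For the distribution, we show that it consists of an absolutely continuous part and finitely many atoms (Theorem \ref{thm:dist}). For rationally independent lengths we find all the atoms, and we prove (C1) and (C2) when there are no loops (Theorem \ref{thm:indep}). Both conjectures are false without further hypotheses (Proposition \ref{prop:counter}).

Section \ref{sec:prelim} fixes notation and Section \ref{sec:results} states the results. Sections \ref{sec:tools1} and \ref{sec:proofs1} contain the tools and the proofs for the mean value. Sections \ref{sec:tools2} and \ref{sec:proofs2} do the same for the distribution. Section \ref{sec:disc} discusses what remains open.

\section{Preliminaries}\label{sec:prelim}

\subsection{Quantum graphs and vertex conditions}

Throughout, $\Gamma$ is a compact connected metric graph with $E$ edges $e\simeq[0,\ell_e]$. We write $\vl=(\ell_e)$ and $L=\sum_e\ell_e$. The two ends of the edge $e$ are labelled $e$ (at $0$) and $\hat e$ (at $\ell_e$). For a function $f$ on the edges, $F\in\C^{2E}$ is the vector of its values at the ends, and $F'$ is the vector of its derivatives there, taken into the edges. Inner products are linear in the first argument.

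Let $X\subset\C^{2E}$ be a subspace, with orthogonal projection $P$. Let $\Lambda$ be a Hermitian operator on $X$, and let $q\in L^1(\Gamma)$ be real. We denote by $H_{X,\Lambda,q}$ the operator of the form
\[
h[f]=\int_\Gamma\big(|f'|^2+q|f|^2\big)\,dx+\langle\Lambda F,F\rangle,\qquad f\in\bigoplus_e H^1(0,\ell_e),\quad F\in X .
\]
Its vertex conditions are $F\in X$ and $PF'=\Lambda F$. Every self-adjoint vertex condition has this form \cite[Section 1.4]{BKu}. We write $H_{X,\Lambda}$ if $q=0$, and $H_X$ if also $\Lambda=0$. The eigenvalues $\lambda_1(H)\le\lambda_2(H)\le\dots$ are repeated according to multiplicity. Since $H_X\ge0$, we may write $\lambda_n(H_X)=k_n^2$ with $k_n\geq 0$.

\subsection{The Robin--Neumann gap}

The \emph{gaps} of $(X,\Lambda)$ are
\[
d_n=\lambda_n(H_{X,\Lambda})-\lambda_n(H_X).
\]
In the \emph{Robin case}, $X$ consists of the vectors which are constant at each vertex, and $\langle\Lambda F,F\rangle=\sigma\sum_{v\in\VR}|f(v)|^2$ with $\VR\ne\emptyset$. Then $H_X$ is the Neumann--Kirchhoff Laplacian and $d_n=d_n(\sigma)$. The nonzero eigenvalues of $\Lambda$ are the numbers $\sigma/\deg(v)$, $v\in\VR$.

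\subsection{Scattering formalism}

A solution of $-f''=k^2f$ with $k\ne0$ has the form $a_ee^{ikx}+a_{\hat e}e^{ik(\ell_e-x)}$ on the edge $e$. For $z\in\C^E$ define a matrix $T(z)$ by
\[
(T(z)a)_e=z_ea_{\hat e},\qquad (T(z)a)_{\hat e}=z_ea_e .
\]
Put $z=e^{ik\vl}:=(e^{ik\ell_e})_e$ and $b=T(z)a$. Then $F=a+b$ and $F'=ik(a-b)$. The vertex conditions become $a=S(k)b$, where
\[
S(k)=(k-i\Lambda)(k+i\Lambda)^{-1}\ \text{ on }X,\qquad S(k)=-1\ \text{ on }X^\perp .
\]
This is the standard formalism, see \cite{BKu,KS}. For $\Lambda=0$ the matrix $S(k)$ equals $S_0=2P-1$, and we define the \emph{secular polynomial}
\[
p(z)=\det\big(1-T(z)S_0\big).
\]
For $k>0$, the $k^2$-eigenfunctions of $H_X$ correspond to the vectors $b\in\ker(1-T(e^{ik\vl})S_0)$. Let $\LL$ be the diagonal matrix with entry $\ell_e$ at $e$ and at $\hat e$. Then
\begin{equation}\label{eq:norm}
F=2Pb,\qquad \|f\|^2=\langle\LL b,b\rangle .
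\end{equation}
Indeed, $|f|^2+k^{-2}|f'|^2=2(|b_e|^2+|b_{\hat e}|^2)$ on $e$, and $\|f'\|^2=k^2\|f\|^2$.

\section{Statement of Main Results}\label{sec:results}

\subsection{Results concerning the mean value}

For $K>0$ and $\alpha\in\R$ let
\[
\Phi_K(\alpha)=\frac1\pi\Big(K\alpha+(K^2+\alpha^2)\arctan\frac\alpha K\Big)-\frac{\alpha^2}2 .
\]
With $\alpha_-=\max(-\alpha,0)$, differentiation gives
\begin{equation}\label{eq:Phi}
\Phi_K'(\alpha)=\frac2\pi\int_0^K\frac{k^2\,dk}{k^2+\alpha^2}+2\alpha_-,\qquad
\partial_K\Phi_K(\alpha)=\frac2\pi K\arctan\frac\alpha K .
\end{equation}

\begin{thm}\label{thm:mean}
There is an absolute constant $C$ with the following property. Let $\Gamma$, $X$ and $\Lambda$ be arbitrary, and let $\alpha_j$ be the eigenvalues of $\Lambda$. Then for $N\ge4L/\lm$ and $K=\pi N/L$,
\begin{equation}\label{eq:mean}
\Big|\sum_{n=1}^Nd_n-\sum_j\Phi_K(\alpha_j)\Big|\le\frac{C}{\lm}\sum_jK\arctan\frac{|\alpha_j|}K .
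\end{equation}
The right hand side is optimal up to the value of $C$, for every coupling strength and every size of $N$ (see Remark \ref{rem:sharp}).
\end{thm}

By \eqref{eq:Phi} we have $|\Phi_K(\alpha)-2K\alpha/\pi|\le\alpha^2$. So the theorem gives
\begin{equation}\label{eq:rate}
\Big|\frac1N\sum_{n=1}^Nd_n-\frac{2\tr\Lambda}L\Big|\le\frac1N\Big(\frac{C\tr|\Lambda|}{\lm}+\tr\Lambda^2\Big),
\end{equation}
which contains \eqref{eq:old} and shows that the gaps are bounded. For $\alpha\ge0$ we have $\Phi_K(\alpha)\ge\pi^{-1}K^2\arctan(\alpha/K)$. So in the Robin case with $\sigma>0$ the theorem reads
\[
\sum_{n=1}^Nd_n(\sigma)=\Big(1+O\Big(\frac{L}{N\lm}\Big)\Big)\sum_{v\in\VR}\frac2\pi\int_0^{\pi N/L}k\arctan\frac{\sigma}{k\deg(v)}\,dk ,
\]
with an implied constant that depends neither on the graph nor on $\sigma$.

Theorem \ref{thm:mean} is deduced from the following local Weyl law.

\begin{thm}\label{thm:weyl}
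Let $(f_n)$ be any ordered orthonormal eigenbasis of $H_{X,\Lambda}$, and let $u\in X$ be a unit vector with $\Lambda u=\alpha u$. For $N\ge4L/\lm$ and $K=\pi N/L$,
\[
\Big|\sum_{n=1}^N|\langle F_n,u\rangle|^2-\Phi_K'(\alpha)\Big|\le\frac C{\lm}\cdot\frac{K^2}{K^2+\alpha^2},
\]
where $C$ is an absolute constant.
\end{thm}

The next theorem compares two arbitrary operators.

\begin{thm}\label{thm:pairs}
Let $H=H_{X,\Lambda,q}$ and $\tilde H=H_{\tilde X,\tilde\Lambda,\tilde q}$ act on the same graph, and put
\[
M_N=\frac1N\sum_{n=1}^N\big(\lambda_n(H)-\lambda_n(\tilde H)\big).
\]
\begin{enumerate}
\item $M_N$ has a finite limit if and only if $H_X$ and $H_{\tilde X}$ are isospectral. In that case
\[
M_N=\frac1L\Big(2\tr\Lambda-2\tr\tilde\Lambda+\int_\Gamma(q-\tilde q)\,dx\Big)+o(1).
\]
The error is $O(N^{-1}\log N)$ if the potentials are bounded, and $O(N^{-1})$ if they have bounded variation on each edge.
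\item In all cases, $M_N=\dfrac{\pi^2N}{2L^2}(\dim\tilde X-\dim X)+O(1)$.
\end{enumerate}
\end{thm}

\begin{example}
Consider the $\delta_s$ family $H^s(t)$ of \cite{Sof}, with $s\in\R$, placed on a set $B$ of vertices of degree two. For $t\ne0$, including $t=\infty$, the two values $f_1,f_2$ at a point of $B$ are unconstrained. They contribute
\[
s|f_2|^2-s|f_1|^2-(1+s^2)t^{-1}|f_1-f_2|^2
\]
to the form. Hence
\[
\frac1N\sum_{n=1}^N\big(\lambda_n^s(t)-\lambda_n^s(\infty)\big)=-\frac{4(1+s^2)|B|}{Lt}+O\Big(\frac1N\Big).
\]
At $t=0$ the dimension of $X$ drops by $|B|$. So the corresponding average of $\lambda_n^s(t)-\lambda_n^s(0)$ equals $-\pi^2|B|N/(2L^2)+O(1)$.
\end{example}

\subsection{Results concerning the distribution}

\begin{thm}\label{thm:dist}
For every $\Gamma$, $X$ and $\Lambda$, the measures $N^{-1}\sum_{n\le N}\delta_{d_n}$ converge weakly to a compactly supported probability measure $\mu$. It is the sum of an absolutely continuous measure and finitely many atoms.
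\end{thm}

The measure $\mu$, and hence every moment of the gaps, is given by formula \eqref{eq:mu} below. In the Robin case $\mu=\mu_\sigma$.

A vertex of degree two outside $\VR$ can be erased without changing the operators. A \emph{loop} is a cycle in which all vertices but exactly one have degree two. Let $L_0$ be the total length of the edges whose two endpoints coincide.

\begin{thm}\label{thm:indep}
Consider the Robin case with $\sigma>0$. Assume that all vertices of degree two belong to $\VR$, that $E\ge2$, and that the edge lengths are linearly independent over $\Q$.
\begin{enumerate}
\item $\mu_\sigma=\dfrac{L_0}{2L}\,\delta_0+\mu_{\mathrm{ac}}$, where $\mu_{\mathrm{ac}}$ is absolutely continuous.
\item If $\Gamma$ has no loops, then the support of $\mu_\sigma$ is an interval, and the mean \eqref{eq:old} lies in its interior. In particular, a subsequence of $d_n(\sigma)$ converges to the mean.
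\end{enumerate}
\end{thm}

Thus an edge with equal endpoints already contradicts (C1). The next statement shows that the independence of the lengths, and the absence of loops in part (2), are both needed.

\begin{prop}\label{prop:counter}
\leavevmode
\begin{enumerate}
\item Let $\Gamma$ be the star with edge lengths $a,a,b,b$, where $a/b\notin\Q$, and let $\VR$ be its four leaves. Then $\mu_\sigma$ is purely atomic:
\[
\mu_\sigma=\frac aL\,\delta_{2\sigma/a}+\frac bL\,\delta_{2\sigma/b}+\frac12\,\delta_{4\sigma/(a+b)} .
\]
\item Let $\Gamma$ be the lasso with a tail of length $1$ and a loop of length $2\sqrt2$, and let $\VR$ consist of both vertices. For all small $\sigma>0$, no subsequence of $d_n(\sigma)$ converges to the mean.
\end{enumerate}
\end{prop}

\section{Tools for proofs of Theorems \ref{thm:mean}, \ref{thm:weyl} and \ref{thm:pairs}}\label{sec:tools1}

From now on $\eta=1/\lm$. Note that $E/L\le\eta$.

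\subsection{Location of the eigenvalues}

\begin{lem}\label{lem:loc}
For $N>2E$, the eigenvalue $\lambda_N=\lambda_N(H_{X,\Lambda})$ is positive, and
\[
\pi(N-2E)/L\le\sqrt{\lambda_N}\le\pi(N+E)/L .
\]
\end{lem}

\begin{proof}
Let $\lambda_n^D$ be the eigenvalues for $X=\{0\}$, that is, for Dirichlet conditions at all ends. Their counting function at $k^2$ is $\sum_e\lfloor k\ell_e/\pi\rfloor$, so $\pi n/L\le(\lambda_n^D)^{1/2}\le\pi(n+E)/L$. The Dirichlet form is the restriction of $h$ to a subspace of codimension at most $2E$. Hence $\lambda^D_{N-2E}\le\lambda_N\le\lambda_N^D$ by the min-max principle.
\end{proof}

\subsection{A Tauberian inequality}

The following lemma is a form of Pleijel's inequality \cite{Pl}. We include the short proof.

\begin{lem}\label{lem:pleijel}
Let $\nu,\nu_0$ be positive measures on a half line $[c,\infty)$ for which $(1+|\lambda|)^{-1}$ is integrable. Let $m(\zeta)=\int(\lambda-\zeta)^{-1}d\nu(\lambda)$, and define $m_0$ likewise. Let $\gamma$ be a path in the upper half plane from a real point to the left of $c$ to $\zeta_0=x_0+iy_0$, where $y_0>0$. Then, for $I=(-\infty,x_0)$ and for $I=(-\infty,x_0]$,
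\[
|\nu(I)-\nu_0(I)|\le\frac1\pi\int_\gamma|m-m_0|\,|d\zeta|+y_0|m(\zeta_0)-m_0(\zeta_0)|+y_0\im m_0(\zeta_0).
\]
\end{lem}

\begin{proof}
For $\lambda\geq c$ put $t=(\lambda-x_0)/y_0$. Then
\[
\frac1\pi\im\int_\gamma\frac{d\zeta}{\lambda-\zeta}=\frac12-\frac{\arctan t}\pi,\qquad\frac{y_0}{\lambda-\zeta_0}=\frac{t+i}{1+t^2}.
\]
Moreover,
\[
\Big|\mathbf 1_I(\lambda)-\frac12+\frac{\arctan t}\pi+\frac{t}{\pi(1+t^2)}\Big|\le\frac1{2(1+t^2)} .
\]
Indeed, with $|t|=\cot\theta$ this is the elementary inequality $0\le\theta-\sin\theta\cos\theta\le\frac\pi2\sin^2\theta$ on $(0,\pi/2]$. Integrating against $\nu$ gives
\[
\Big|\nu(I)-\frac1\pi\im\int_\gamma m\,d\zeta+\frac{y_0}\pi\re m(\zeta_0)\Big|\le\frac{y_0}2\im m(\zeta_0).
\]
Subtract the same estimate for $\nu_0$, and use $\frac1\pi+\frac12<1$.
\end{proof}

\subsection{The boundary spectral measure}

In the setting of Theorem \ref{thm:weyl}, let
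\[
\nu=\sum_n|\langle F_n,u\rangle|^2\delta_{\lambda_n}.
\]
The functional $f\mapsto\langle F,u\rangle$ is bounded in the form norm, so $(1+|\lambda|)^{-1}$ is $\nu$-integrable. We compare $\nu$ with the spectral measure $\nu_\alpha$ of the half line with Robin parameter $\alpha$. This measure is $\frac2\pi\frac{k^2dk}{k^2+\alpha^2}$ in the variable $k=\sqrt\lambda>0$, plus a mass $2\alpha_-$ at $\lambda=-\alpha^2$. By \eqref{eq:Phi} and a direct integration,
\begin{equation}\label{eq:half}
\nu_\alpha((-\infty,K^2])=\Phi_K'(\alpha),\qquad m_\alpha(k^2):=\int\frac{d\nu_\alpha(\lambda)}{\lambda-k^2}=\frac{i}{k+i\alpha}\quad(\im k>0).
\end{equation}

\begin{lem}\label{lem:weylfn}
Let $k=r+iy$ with $r,y>0$, and write $S=S(k)$ and $T=T(e^{ik\vl})$. Then $\|T\|\le e^{-y\lm}$ and $\|S\|\le1+2y/r$. If $\|ST\|<1$, then the transform $m$ of $\nu$ satisfies
\begin{equation}\label{eq:weylfn}
m(k^2)-m_\alpha(k^2)=\frac{2ik}{(k+i\alpha)^2}\big\langle T(1-ST)^{-1}u,u\big\rangle .
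\end{equation}
\end{lem}

\begin{proof}
The bound on $T$ is clear. The matrix $S$ is normal, and its eigenvalues are $-1$ and $(k-i\alpha_j)/(k+i\alpha_j)$. Since $|k-i\alpha_j|=|\bar k+i\alpha_j|\le|k+i\alpha_j|+2y$ and $|k+i\alpha_j|\ge r$, the bound on $S$ follows.

The series $f=\sum_n\langle u,F_n\rangle(\lambda_n-k^2)^{-1}f_n$ converges in the form norm, and $\langle F,u\rangle=m(k^2)$. For every $\phi$ in the form domain, with boundary vector $\Psi$, we have $h[f,\phi]-k^2\langle f,\phi\rangle=\langle u,\Psi\rangle$. Therefore $-f''=k^2f$, $F\in X$ and $\Lambda F-PF'=u$. In terms of the amplitudes this says $a=Sb+m_\alpha u$, with $b=Ta$. Hence $b=m_\alpha T(1-ST)^{-1}u$. Finally,
\[
\langle F,u\rangle=m_\alpha+\langle(1+S)b,u\rangle=m_\alpha+\frac{2k}{k+i\alpha}\langle b,u\rangle .\qedhere
\]
\end{proof}

\section{Proofs for Theorems \ref{thm:mean}, \ref{thm:weyl} and \ref{thm:pairs}}\label{sec:proofs1}

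\subsection{Proof of Theorem \ref{thm:weyl}}

In this subsection $C$ denotes absolute constants. We have $N\ge4E$ and $K\ge4\pi\eta$, so Lemma \ref{lem:loc} gives
\begin{equation}\label{eq:kN}
|\sqrt{\lambda_N}-K|\le2\pi\eta\le K/2 .
\end{equation}
Put $r=(\lambda_N+\eta^2)^{1/2}$ and $\kappa_0=r^2/(r^2+\alpha^2)$. Then $r\ge4\eta$ and $K/2\le r\le2K$. In particular $\kappa_0\le4K^2/(K^2+\alpha^2)$.

We apply Lemma \ref{lem:pleijel} to $\nu$ and $\nu_\alpha$ at the point $\zeta_0=(r+i\eta)^2=\lambda_N+2ir\eta$. The path is $\zeta=k^2$, where $k$ runs horizontally from $iY$ to $r+iY$, and then vertically down to $r+i\eta$. As $Y\to\infty$, the matrix $S$ stays bounded on the horizontal segment. So by \eqref{eq:weylfn} the contribution of this segment tends to zero.

On the vertical segment $k=r+iy$ with $y\ge\eta$. There $\|S\|\le1+2y/r\le e^{y\lm/2}$, so that $\|ST\|\le e^{-1/2}$ and
\[
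|m-m_\alpha|\le\frac{6|k|\,e^{-y\lm}}{|k+i\alpha|^2}.
\]
Moreover $|k|\le r(1+y/r)$ and $|r+i\alpha|\le|k+i\alpha|+y\le(1+y/r)|k+i\alpha|$. Hence
\[
\frac{|k|^2}{|k+i\alpha|^2}\le(1+y\lm)^4\kappa_0 .
\]
Since $|d\zeta|=2|k|\,dy$, the integral in Lemma \ref{lem:pleijel} is at most
\[
12\kappa_0\int_\eta^\infty(1+y\lm)^4e^{-y\lm}dy\le C\eta\kappa_0 .
\]
The other two terms are also at most $C\eta\kappa_0$, because $y_0=2r\eta$ and $\im m_\alpha(k^2)=r/|k+i\alpha|^2$.

Thus $\nu((-\infty,\lambda_N))$ and $\nu((-\infty,\lambda_N])$ both differ from $\nu_\alpha((-\infty,\lambda_N])$ by at most $C\eta\kappa_0$. The sum in the theorem lies between these two numbers. Finally, by \eqref{eq:kN} and the formula for the density of $\nu_\alpha$, replacing $\lambda_N$ by $K^2$ changes $\nu_\alpha((-\infty,\lambda_N])$ by at most $C\eta K^2/(K^2+\alpha^2)$. The theorem follows from \eqref{eq:half}. \qed

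\subsection{Proof of Theorem \ref{thm:mean}}

As in \cite{RWY,Sof}, we integrate along the path $t\Lambda$, $0\le t\le1$. The number $\mathcal E(t)=\sum_{n\le N}\lambda_n(H_{X,t\Lambda})$ is the minimum of $\sum_{n\le N}h[\phi_n]$ over orthonormal families in the form domain. Each such sum is affine in $t$. So $\mathcal E$ is concave and locally Lipschitz. At every point of differentiability,
\[
\mathcal E'(t)=\sum_{n\le N}\langle\Lambda F_n,F_n\rangle=\sum_j\alpha_j\sum_{n\le N}|\langle F_n,u_j\rangle|^2 ,
\]
where $(f_n)$ is an eigenbasis of $H_{X,t\Lambda}$ and $(u_j)$ is an orthonormal eigenbasis of $\Lambda$. By Theorem \ref{thm:weyl},
\[
\Big|\mathcal E'(t)-\sum_j\alpha_j\Phi_K'(t\alpha_j)\Big|\le\frac C{\lm}\sum_j\frac{|\alpha_j|K^2}{K^2+t^2\alpha_j^2}.
\]
Integration over $[0,1]$ gives \eqref{eq:mean}. \qed

\begin{rem}\label{rem:sharp}
To see that \eqref{eq:mean} is optimal, take an interval of length $2\ell$ with a Robin vertex at its midpoint. Here $\lm=\ell$ and $\alpha=\sigma/2$. The odd eigenfunctions do not feel the coupling, and they carry the even indices. So $d_{2j}=0$ for all $j$ and all $\sigma\in\R$, as observed in \cite{BK1} for $\sigma>0$. Thus $\sum_{n\le N}d_n$ is the same for $N=2j-1$ and $N=2j$. On the other hand, by \eqref{eq:Phi}, the main term changes by at least $\ell^{-1}K\arctan(|\alpha|/K)$ in absolute value, where $K=\pi(2j-1)/L$. For one of these two values of $N$, the error is at least half of this quantity.

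The rate $1/N$ in \eqref{eq:rate} is also optimal for every graph in Theorem \ref{thm:indep}. An error $o(1/N)$ would force $d_n$ to converge, and $\mu_\sigma$ would be a single atom.
\end{rem}

\subsection{Proof of Theorem \ref{thm:pairs}}

We need two lemmas. Their implied constants may depend on the graph and the operator.

\begin{lem}\label{lem:pot}
We have
\[
\sum_{n\le N}\big(\lambda_n(H_{X,\Lambda,q})-\lambda_n(H_{X,\Lambda})\big)=\frac NL\int_\Gamma q\,dx+o(N).
\]
The error is $O(\log N)$ for bounded $q$, and $O(1)$ for $q$ of bounded variation on each edge.
\end{lem}

\begin{lem}\label{lem:iso}
If the wave numbers of $H_X$ and $H_{\tilde X}$ satisfy $k_n-\tilde k_n\to0$, then $k_n=\tilde k_n$ for all $n$.
\end{lem}

Lemma \ref{lem:iso} is the principle of Kurasov and Suhr \cite{KSu} that asymptotic isospectrality implies isospectrality. We prove both lemmas after deducing the theorem.

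\begin{proof}[Proof of Theorem \ref{thm:pairs}]
By \eqref{eq:rate} and Lemma \ref{lem:pot},
\[
M_N=\frac1N\sum_{n\le N}(k_n^2-\tilde k_n^2)+\frac1L\Big(2\tr\Lambda-2\tr\tilde\Lambda+\int_\Gamma(q-\tilde q)\,dx\Big)+o(1),
\]
with the stated rates. If $H_X$ and $H_{\tilde X}$ are isospectral, the first sum vanishes. Conversely, suppose that $M_N$ converges. Then $k_n^2-\tilde k_n^2$ has a Ces\`aro mean, so it is $o(n)$. By Lemma \ref{lem:loc} we get $k_n-\tilde k_n\to0$, and Lemma \ref{lem:iso} applies. This proves (1).

For (2), apply Theorem \ref{thm:mean} with $\Lambda=\alpha\cdot1_X$ and let $\alpha\to+\infty$. By monotone convergence of forms, the eigenvalues tend to the Dirichlet eigenvalues $\lambda_n^D$. Also $\Phi_K(\alpha)\to K^2/2$. Hence
\[
\sum_{n\le N}(\lambda_n^D-k_n^2)=\tfrac12K^2\dim X+O(N).
\]
Subtract this from the same formula for $\tilde X$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:pot}]
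Let $\rho_N^q=\sum_{n\le N}|f_n|^2$, where $(f_n)$ is an eigenbasis of $H_{X,\Lambda,q}$. By the variational principle used above, the sum in the lemma lies between $\int q\rho_N^q$ and $\int q\rho_N^0$. Let $\delta(x)$ be the distance from $x$ to the ends of its edge. We claim that, for every integrable potential,
\begin{equation}\label{eq:rho}
\rho_N^q(x)=\frac NL+O\big(\min(N,\delta(x)^{-1})\big),\qquad\int_J\rho_N^q\,dx=\frac{N|J|}L+O(1),
\end{equation}
uniformly in $x$ and in the subintervals $J$ of the edges. The first estimate gives the error $o(N)$ by dominated convergence, and the error $O(\log N)$ for bounded $q$. The second gives the error $O(1)$ after an integration by parts.

To prove \eqref{eq:rho}, let $k$ lie in the first quadrant, with $y=\im k\ge\eta$ and $|k|$ large. Then $\|S\|\le2$ and $\|T\|\le e^{-1}$, so $(1-ST)^{-1}S$ is bounded. For $x$ in the edge $e$, let $\psi(x)\in\C^{2E}$ have the entries $e^{ikx}$ at $e$ and $e^{ik(\ell_e-x)}$ at $\hat e$, and zeros elsewhere. The resolvent kernel of $H_{X,\Lambda}$ at $k^2$ is (see \cite{KS})
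\[
G_0(x,x')=\frac i{2k}\Big(e^{ik|x-x'|}\mathbf 1_{\{x,x'\text{ in the same edge}\}}+\psi(x)^{\mathsf T}(1-ST)^{-1}S\,\psi(x')\Big).
\]
Thus $G_0=O(|k|^{-1})$ uniformly. The resolvent identity $G_q=G_0-G_0qG_q$ then gives $G_q=G_0+O(|k|^{-2})$ uniformly.

The difference $G_0(x,x)-i/(2k)$ is a combination of $e^{2ikx}$, $e^{2ik(\ell_e-x)}$ and $e^{ik\ell_e}$, with coefficients $O(|k|^{-1})$. Therefore
\begin{align*}
G_q(x,x)-\frac i{2k}&=O\big(|k|^{-1}e^{-2y\delta(x)}+|k|^{-2}\big),\\
\int_JG_q(x,x)\,dx-\frac{i|J|}{2k}&=O\big(|k|^{-1}e^{-y\lm}+|k|^{-2}\big).
\end{align*}
Here $G_q(x,x)$ is the transform of the measure $\sum_n|f_n(x)|^2\delta_{\lambda_n}$, and $i/(2k)$ is the transform of $dk/\pi$.

For large $\lambda$, put $k_0=(\lambda+\eta^2)^{1/2}+i\eta$. Apply Lemma \ref{lem:pleijel} with $\zeta=k^2$, where $k$ runs along the circular arc from $i|k_0|$ to $k_0$. On this arc $y\ge\frac2\pi|k_0|\arg k$. We obtain
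\[
\sum_{\lambda_n\le\lambda}|f_n(x)|^2=\frac{\sqrt\lambda}\pi+O\big(\min(\sqrt\lambda,\delta(x)^{-1})\big),\qquad
\sum_{\lambda_n\le\lambda}\int_J|f_n|^2=\frac{|J|\sqrt\lambda}\pi+O(1),
\]
and the same holds for the sums over $\lambda_n<\lambda$. Adding the second estimate over the edges gives $\sqrt{\lambda_N}=\pi N/L+O(1)$. Now take $\lambda=\lambda_N$ to get \eqref{eq:rho}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:iso}]
Put $\xi(k)=p(e^{ik\vl})$, and define $\tilde\xi$ likewise. The zeros of $\xi$ are real, since otherwise $TS_0$ or its inverse would be a strict contraction with eigenvalue one. At a real zero, the derivative of $1-TS_0$ compressed to its kernel is the compression of $-i\LL$, which is invertible. So the order of a zero $k>0$ equals the multiplicity of the eigenvalue $k^2$.

Choose $\tau_j\to\infty$ with $e^{i\tau_j\ell_e}\to1$ for all $e$. Then $\xi(\cdot+\tau_j)\to\xi$ and $\tilde\xi(\cdot+\tau_j)\to\tilde\xi$ locally uniformly. Fix $k>0$, a zero of $\xi$ and $\tilde\xi$ of orders $m,\tilde m\ge0$, and let $\epsilon$ be small. By Hurwitz's theorem, for large $j$ exactly $m$ of the numbers $k_n$ lie within $\epsilon$ of $k+\tau_j$, and all of these lie within $\epsilon/2$. The same holds for $\tilde k_n$ with $\tilde m$. Since $k_n-\tilde k_n\to0$, we get $m=\tilde m$.

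So the positive spectra agree, and $\tilde k_n=k_{n+l}$ for a fixed integer $l$ and all large $n$. Since $k_{n+l}-k_n\to0$ while $k_n\sim\pi n/L$, we must have $l=0$. Hence the multiplicities of zero agree as well.
\end{proof}

\section{Tools for proofs of Theorems \ref{thm:dist} and \ref{thm:indep}}\label{sec:tools2}

\subsection{The gaps as functions on the secular manifold}

Let $\T\subset\{z\in\C^E:|z_e|=1\}$ be the closure of $\{e^{ik\vl}:k\in\R\}$. It is a torus, of dimension $r$ say, and the flow $z\mapsto ze^{it\vl}$ on it is uniquely ergodic. The \emph{secular manifold} is $\Sigma=\{z\in\T:p(z)=0\}$.

For $z\in\Sigma$, let $m(z)$ be the dimension of $\ker(1-T(z)S_0)$. Let $g_1(z)\le\dots\le g_{m(z)}(z)$ be the eigenvalues of the form $4\langle\Lambda Pb,Pb\rangle$ on this kernel, relative to the form $\langle\LL b,b\rangle$. These functions are bounded. If $k_n>0$ is the $j$th copy of a wave number of $H_X$, put $\gamma_n=g_j(e^{ik_n\vl})$.

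\begin{lem}\label{lem:pert}
Fix $\delta>0$. Then $d_n-\gamma_n\to0$ as $n\to\infty$ through the indices for which every $k_i\ne k_n$ satisfies $|k_i-k_n|\ge\delta$.
\end{lem}

\begin{proof}
A solution of $-f''=k^2f$ with $k>0$ satisfies
\[
\|f\|^2\ge\sum_e(\ell_e-1/k)(|a_e|^2+|a_{\hat e}|^2).
\]
So the boundary vectors of the normalized eigenfunctions of $H_X$ and $H_{X,\Lambda}$ are bounded. Let $(f_i)$ and $(\phi_n)$ be orthonormal eigenbases of these two operators, with boundary vectors $F_i$ and $\Psi_n$. Put $c_{in}=\langle\phi_n,f_i\rangle$. Comparing the two forms gives
\begin{equation}\label{eq:cin}
\big(\lambda_n(H_{X,\Lambda})-k_i^2\big)c_{in}=\langle\Lambda\Psi_n,F_i\rangle .
\end{equation}

Let $k$ be a large $\delta$-isolated wave number, and let $J=\{i:k_i=k\}$, so that $|J|\le2E$. The gaps are bounded by \eqref{eq:rate}. By Lemma \ref{lem:loc}, a unit interval contains a bounded number of the $k_i$. Hence for $n\in J$,
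\[
\sum_{i\notin J}|c_{in}|=O\Big(\sum_{i\notin J}|k^2-k_i^2|^{-1}\Big)=O\Big(\frac{\log k}k\Big).
\]
So the matrix $c=(c_{in})_{i,n\in J}$ satisfies $c^*c=1+o(1)$, and $\Psi_n=\sum_{i\in J}c_{in}F_i+o(1)$. Let $A=(\langle\Lambda F_j,F_i\rangle)_{i,j\in J}$. Then \eqref{eq:cin} gives $\operatorname{diag}(d_n)_{n\in J}=c^*Ac+o(1)$. By \eqref{eq:norm}, the eigenvalues of $A$ are the numbers $\gamma_n$, $n\in J$. Both lists are nondecreasing, and the lemma follows.
\end{proof}

\subsection{Cells and equidistribution}

\begin{lem}\label{lem:cells}
There is a set $\Sigma^\circ\subset\Sigma$ with $\dim(\Sigma\setminus\Sigma^\circ)\le r-2$ which is a finite disjoint union of \emph{cells}. Each cell is open in $\Sigma$ and is a connected analytic hypersurface of $\T$, transversal to the flow. On each cell, $m$ is constant and the functions $g_j$ are analytic.
\end{lem}

\begin{proof}
For $z\in\T$, the entire function $t\mapsto p(ze^{it\vl})$ has no zeros in the upper half plane. So every flow line meets $\Sigma$ in a discrete set of times, and $\dim\Sigma\le r-1$.

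The set $\Sigma$ and the functions $m,g_j$ are semialgebraic. We use two standard facts \cite[Chapters 2 and 9]{BCR}. First, $\Sigma$ is a finite disjoint union of connected semialgebraic analytic manifolds, on each of which $m$ is constant and the $g_j$ are analytic. Second, $\dim(\overline Z\setminus Z)<\dim Z$ for every nonempty semialgebraic set $Z$.

Keep the pieces of dimension $r-1$. From each of them remove the closures of all other pieces, and the points where the flow is tangent. The set of tangency has empty interior, since otherwise $\Sigma$ would contain a segment of a flow line. So all that is removed has dimension at most $r-2$. The cells are the components of what remains.
\end{proof}

Let $\omega$ be the flux measure on $\Sigma^\circ$. It is defined by requiring that the Haar probability measure of $\T$ equal $d\omega(z)\,dt$ in the local coordinates $ze^{it\vl}$. It has a smooth positive density on each cell. The next lemma adapts the argument of Barra and Gaspard \cite{BG}, developed in \cite{BW,CdV}, to our setting.

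\begin{lem}\label{lem:equi}
\leavevmode
\begin{enumerate}
\item For $\chi\in C_c(\Sigma^\circ)$ we have $K^{-1}\sum_{0<k\le K}\chi(e^{ik\vl})\to\int\chi\,d\omega$, where the sum runs over the distinct wave numbers of $H_X$.
\item For every $\epsilon>0$ there is a compact set $Q\subset\Sigma^\circ$ such that the indices $n$ with $e^{ik_n\vl}\notin Q$ have upper density less than $\epsilon$. The remaining wave numbers are $\delta$-isolated for some $\delta>0$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $Q\subset\Sigma^\circ$ be compact. By transversality, and since the cells are open in $\Sigma$, there is $\delta>0$ such that $ze^{it\vl}\notin\Sigma$ for $z\in Q$ and $0<|t|<\delta$.

For (1), extend $\chi$ to a continuous function on $\T$ by the formula $ze^{it\vl}\mapsto\chi(z)\beta(t)$, where $\beta$ is a narrow bump function of integral one. Then apply unique ergodicity.

For (2), let $Z=\Sigma\setminus\Sigma^\circ$. The set $\{ze^{it\vl}:z\in Z,\ |t|\le1\}$ is compact and has measure zero. Choose a continuous function $\psi\ge0$ with a small integral which equals one near this set. There is an open neighborhood $O$ of $Z$ such that $\psi(ze^{it\vl})=1$ for $z\in O$ and $|t|\le1$. A unit interval contains a bounded number of the $k_n$. So the number of $k_n\le K$ with $e^{ik_n\vl}\in O$ is at most a fixed multiple of $\int_0^{K+1}\psi(e^{it\vl})\,dt$. By unique ergodicity we may take $Q=\Sigma\setminus O$.
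\end{proof}

\subsection{Factorization of the secular polynomial}

In the Robin case $p$ has rational coefficients, $p(0)=1$, and $p$ has degree two in each variable. We use the following theorem of Kurasov and Sarnak; see \cite[Chapter 7]{Ku} and \cite[Section 5]{Al}. Its use for proving generic properties of eigenfunctions is due to Alon \cite{Al}.

\begin{thm}[Kurasov--Sarnak]\label{thm:KS}
Let $\Gamma$ have Neumann--Kirchhoff conditions and no vertex of degree two. If $\Gamma$ consists of two vertices joined by all of its edges, then $p$ is a constant multiple of $p_+p_-$, where the polynomials
\[
p_\pm=\sum_e(z_e\mp1)\prod_{e'\ne e}(z_{e'}\pm1)
\]
are irreducible over $\C$. Otherwise $p=p_*\prod_{\text{loops }e}(1-z_e)$, where $p_*$ is irreducible over $\C$.
\end{thm}

Inserting a vertex of degree two replaces a variable $z_e$ by a product $z_{e'}z_{e''}$. This preserves the irreducibility of a polynomial with nonzero constant term, because it is a monomial change of variables in the ring of Laurent polynomials. We conclude the following for every graph which is not a circle.

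\begin{itemize}
\item[(F)] The irreducible factors of $p$ over $\C$ are simple and may be taken with rational coefficients. There is a \emph{loop factor} $1-\prod_{e\in c}z_e$ for each loop $c$. The other factors, which we call \emph{main}, depend on all the variables.
\end{itemize}

\section{Proofs for Theorems \ref{thm:dist} and \ref{thm:indep} and Proposition \ref{prop:counter}}\label{sec:proofs2}

\subsection{Proof of Theorem \ref{thm:dist}}

By Lemmas \ref{lem:pert} and \ref{lem:equi}(2), $d_n-\gamma_n$ tends to zero outside a set of indices of arbitrarily small upper density. Both sequences are bounded, so they have the same limiting distribution if either has one. Let $\varphi$ be continuous. Apply Lemma \ref{lem:equi}(1) to $\sum_j\varphi(g_j)$, multiplied by cutoff functions which increase to one on $\Sigma^\circ$. Using Lemma \ref{lem:equi}(2) and $k_N\sim\pi N/L$, we obtain
\begin{equation}\label{eq:mu}
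\lim_{N\to\infty}\frac1N\sum_{n\le N}\varphi(d_n)=\frac\pi L\int_{\Sigma^\circ}\sum_{j=1}^{m(z)}\varphi(g_j(z))\,d\omega(z)=:\int\varphi\,d\mu .
\end{equation}
On a given cell, the analytic function $g_j$ is either constant or has a critical set of measure zero. In the first case it contributes an atom to $\mu$. In the second case it contributes an absolutely continuous measure. There are finitely many cells, and the theorem follows. \qed

\subsection{Proof of Theorem \ref{thm:indep}}

Now $\T$ is the full torus of dimension $E$.

Suppose first that $\Gamma$ is a circle, so that all of its $E$ vertices belong to $\VR$. Then $\Sigma=\{\prod_ez_e=1\}$ and $m=2$. Let $\theta_v$ be the sum of the angles $\arg z_e$ along the circle from a fixed vertex to $v$. The $E-1$ nontrivial angles are independent and uniform with respect to $\omega$. In the basis $e^{\pm ikx}$ we find
\[
g_{1,2}=\frac\sigma L\Big(E\mp\Big|\sum_ve^{2i\theta_v}\Big|\Big).
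\]
Since $E\ge2$, the measure $\mu_\sigma$ is absolutely continuous with support $[0,2\sigma E/L]$. The theorem holds in this case, and from now on we may use (F).

Let $\sreg=\{z\in\Sigma:m(z)=1\}$. It is open in $\Sigma$, it is a smooth hypersurface, and $g:=g_1$ is analytic on it \cite{CdV}. For a kernel vector $b$, put $a=S_0b$, $F=a+b$ and $w=i(a-b)$. Then $F$ consists of vertex values $f(v)$, and the entries of $w$ sum to zero at each vertex. On an edge $e$ from $u$ to $v$,
\begin{equation}\label{eq:edge}
f(v)+iw_{\hat e}=z_e\big(f(u)-iw_e\big),\qquad f(u)+iw_e=z_e\big(f(v)-iw_{\hat e}\big).
\end{equation}
This system is invariant under complex conjugation of $(F,w)$. So on $\sreg$ we may take $F$ and $w$ real. We then put
\begin{equation}\label{eq:I}
I_e=f(u)^2+w_e^2=f(v)^2+w_{\hat e}^2=2(|b_e|^2+|b_{\hat e}|^2),\qquad R=\sum_{v\in\VR}f(v)^2,
\end{equation}
so that
\begin{equation}\label{eq:g}
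g=\frac{2\sigma R}{\sum_e\ell_eI_e}.
\end{equation}
Conversely, take real numbers $f(v)$ and $w_j$ such that the $w_j$ sum to zero at each vertex, and such that the first two expressions for $I_e$ agree and are positive on each edge. Then \eqref{eq:edge} defines a point $z\in\Sigma$, together with a kernel vector.

The proof rests on three lemmas. Call a cell a \emph{loop cell} or a \emph{main cell} according to the factor of $p$ which vanishes on it.

\begin{lem}\label{lem:simple}
Exactly one irreducible factor $p_1$ of $p$ vanishes on a given cell, and it divides every polynomial which vanishes on that cell. Every cell lies in $\sreg$. On a main cell, the points at which all $I_e$ are positive are dense.
\end{lem}

\begin{lem}\label{lem:shift}
Let $z\in\sreg$ have all $I_e>0$. There is a continuous curve $z(s)\in\Sigma$, $s\ge0$, with $z(0)=z$, such that for all $s$ outside a discrete subset of $(0,\infty)$ we have $z(s)\in\sreg$ and
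\begin{equation}\label{eq:shift}
g(z(s))=2\sigma\,\frac{R+s|\VR|}{\sum_e\ell_eI_e+sL}.
\end{equation}
Here $R$ and $I_e$ are evaluated at $z$.
\end{lem}

\begin{lem}\label{lem:nonconst}
The function $g$ is not constant on any main cell.
\end{lem}

\begin{proof}[Proof of Theorem \ref{thm:indep}]
By Lemma \ref{lem:nonconst} and the proof of Theorem \ref{thm:dist}, the main cells contribute an absolutely continuous measure.

Consider a cell of a loop $c$, of length $\ell(c)$. There is a solution which is a sine wave on $c$, vanishes at the vertex where $c$ is attached, and is zero elsewhere. By Lemma \ref{lem:simple} it spans the kernel. Therefore
\[
g=\frac{2\sigma}{\ell(c)}\sum_v\sin^2\theta_v ,
\]
where $v$ runs over the vertices of degree two on $c$. The phases $\theta_v$ of the wave at these vertices are part of a coordinate system on the cell. So $g$ is not constant, unless $c$ is a single edge $e$, in which case $g=0$. The corresponding wave numbers are the multiples of $2\pi/\ell_e$, and they have density $\ell_e/(2L)$ among all wave numbers. This proves (1).

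Suppose that there are no loops, and let $A$ be the support of $\mu_\sigma$. By \eqref{eq:mu}, $A$ is the closure of $g(\Sigma^\circ)$. Since $\Sigma^\circ$ is dense in $\sreg$, the set $A$ contains $g(\sreg)$. Take $z\in\Sigma^\circ$ with all $I_e>0$. By Lemma \ref{lem:shift}, $A$ contains the whole segment between $g(z)$ and $2\sigma|\VR|/L$. Such points $z$ are dense in $\Sigma^\circ$, and the second endpoint does not depend on $z$. So $A$ is an interval.

The mean of $\mu_\sigma$ is \eqref{eq:old}. It lies in the interior of $A$, because $\mu_\sigma$ has no atoms. Finally, every point of $A$ is a limit point of the sequence $d_n(\sigma)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:simple}]
A cell is a connected analytic manifold, so some irreducible factor $p_1$ vanishes on it identically. If a polynomial is not divisible by $p_1$, their common zero set in $\C^E$ has complex dimension at most $E-2$. Such a set cannot contain a cell, which is totally real and of dimension $E-1$. This proves the first assertion.

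The matrix $1-T(z)S_0$ is normal on $\T$. Its adjugate vanishes where $m\ge2$. On $\sreg$ it has the form
\begin{equation}\label{eq:adj}
\adj(1-T(z)S_0)=c(z)\,bb^*,\qquad c(z)\ne0,
\end{equation}
where $b$ is a unit kernel vector. Jacobi's formula shows that $\partial p/\partial z_e=0$ where $m\ge2$, and that $z_e\,\partial p/\partial z_e=-cI_e/2$ on $\sreg$.

Suppose that $\partial p/\partial z_e$ vanishes on the cell. Then $p_1$ divides it. As $p_1$ is a simple factor, it also divides $\partial p_1/\partial z_e$, so $p_1$ does not depend on $z_e$. This cannot happen for every $e$, and hence $m=1$ on the cell. On a main cell it cannot happen for any $e$. There each $I_e$ is a nonzero analytic function, and the last assertion follows.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:shift}]
Keep $w$ fixed, and replace each $f(v)$ by $\pm\sqrt{f(v)^2+s}$, with the sign of $f(v)$ (either sign if $f(v)=0$). The conditions on $w$ are untouched, and both expressions for $I_e$ increase by $s$. So \eqref{eq:edge} defines a point $z(s)\in\Sigma$. It is continuous for $s\ge0$ and analytic for $s>0$.

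The matrix $\adj(1-T(z(s))S_0)$ is nonzero for small $s$. By analyticity it is nonzero outside a discrete set. Where it is nonzero we have $z(s)\in\sreg$, and \eqref{eq:g} gives \eqref{eq:shift}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:nonconst}]
Suppose that $g$ is constant on a main cell $\mathcal C$, with factor $p_1$. Take $z\in\mathcal C$ with all $I_e>0$. The cell is open in $\Sigma$, so $z(s)\in\mathcal C$ for small $s$. Thus \eqref{eq:shift} is independent of $s$, which means that
\begin{equation}\label{eq:rel}
\sum_e\ell_e\big(R-|\VR|I_e\big)=0 .
\end{equation}
By density, \eqref{eq:rel} holds on all of $\mathcal C$.

We now use the independence of the lengths. By \eqref{eq:norm} and \eqref{eq:I}, we have $R-|\VR|I_e=\langle A_eb,b\rangle$ for a constant matrix $A_e$ with rational entries. Define
\[
h_e(z)=\tr\big(A_e\adj(1-T(z)S_0)\big)\in\Q[z].
\]
By \eqref{eq:adj} and \eqref{eq:rel}, the polynomial $\sum_e\ell_eh_e$ vanishes on $\mathcal C$. So it equals $p_1h$ for some $h\in\C[z]$. Fix $e$, and choose a $\Q$-linear map $\C\to\Q$ which sends $\ell_e$ to one and the other lengths to zero. Apply it to the coefficients of this identity. Since $p_1$ has rational coefficients, we find that $p_1$ divides $h_e$. Consequently $I_e=R/|\VR|$ on $\mathcal C$, for every $e$.

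Normalize the solution so that all $I_e$ equal one. Then $f(v)^2\le1$ at all vertices, and $R=|\VR|$ forces $f(v)^2=1$ on $\VR$. At every vertex $v$, all the $w_j$ equal $\pm\sqrt{1-f(v)^2}$ and sum to zero. Hence $f(v)^2=1$ also at the vertices of odd degree.

Let $W$ be the set of the remaining vertices. By \eqref{eq:edge}, a point of $\mathcal C$ is determined by the values $f(v)$, $v\in W$, up to finitely many choices of signs. Therefore $E-1=\dim\mathcal C\le|W|$. On the other hand, the vertices of $W$ have degree at least four, and $\VR$ is nonempty and disjoint from $W$. So
\[
2E\ge4|W|+1\ge4E-3 ,
\]
which contradicts $E\ge2$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:counter}}

(1) Decompose the eigenfunctions according to the exchange of the two edges of length $a$, and of the two edges of length $b$. The positive wave numbers of $H_X$ form three disjoint progressions:
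\[
\cos ka=0,\qquad\cos kb=0,\qquad\sin k(a+b)=0 .
\]
In the first two, the eigenfunction is $\pm\cos kx$ on one pair of edges and zero on the other, where $x$ is the distance to the leaf. In the third it is $\pm\cos kx$ on all four edges. The values of $\gamma_n$ are therefore $2\sigma/a$, $2\sigma/b$ and $4\sigma/(a+b)$, with densities $a/L$, $b/L$ and $1/2$. By the proof of Theorem \ref{thm:dist}, $\mu_\sigma$ is the limiting distribution of $\gamma_n$.

(2) The vertices have degrees one and three, so the mean is $8\sigma/(3L)$. We show that all limit points of $d_n(\sigma)$ lie in $\{0\}\cup[4\sigma/L,\infty)$.

The reflection of the loop splits the spectrum into an odd and an even part. The odd wave numbers are $\pi j/\sqrt2$, $j\ge1$, for every $\sigma$. At $\sigma=0$ the even wave numbers solve
\[
\sin k\cos(\sqrt2k)+2\cos k\sin(\sqrt2k)=0 .
\]
The left hand side is Lipschitz in $k$. At $k=\pi j/\sqrt2$ its modulus is $|\sin(\pi j/\sqrt2)|\ge c/j$, because $\sqrt2$ is badly approximable. So at $\sigma=0$ the even and the odd eigenvalues stay at least some distance $c'>0$ apart.

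By \eqref{eq:BSS}, if $4\sigma<c'$ then no even eigenvalue meets an odd one while the coupling $t$ runs from $0$ to $\sigma$. So each index keeps its parity type, and $d_n(\sigma)=0$ for the indices of the odd eigenfunctions.

Let $f$ be a real normalized even eigenfunction at coupling $t\in[0,\sigma]$, with a large wave number $k$. Let $x$ be its value at the vertex of degree three, and let $kw$ be its derivative into either end of the loop. The quantity $f^2+k^{-2}f'^2$ equals $x^2+w^2$ on the loop and $x^2+4w^2+O(1/k)$ on the tail. The latter is also the value of $f^2$ at the leaf, up to $O(1/k)$. The normalization gives
\[
2=Lx^2+(4+2\sqrt2)w^2+O(1/k)\le L(x^2+2w^2)+O(1/k),
\]
since $L=1+2\sqrt2$. By the Hellmann--Feynman formula, for almost every $t$,
\[
\frac{d\lambda_n}{dt}=\sum_{v\in\VR}f(v)^2=2(x^2+2w^2)+O(1/k)\ge\frac4L-O(1/k),
\]
uniformly in $t$. Integrating, we get $\liminf d_n(\sigma)\ge4\sigma/L$ along the indices of the even eigenfunctions. \qed

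\section{Discussion and further remarks}\label{sec:disc}

\subsection{Discussion of the mean value results}

Theorem \ref{thm:mean} says that, up to an error of optimal order, each eigenvalue of $\Lambda$ acts on the spectrum like one Robin condition on a half line. The graph enters the main term only through $L$. The weights $1/\deg(v)$ in \eqref{eq:old} are the eigenvalues of $\Lambda/\sigma$, and their sum is a trace. The function $\Phi_K$ describes the passage from the linear regime $|\alpha|\ll K$ to the Dirichlet regime $\alpha\gg K$.

\subsection{Discussion of the distribution results}

The key step in Theorem \ref{thm:indep} is Lemma \ref{lem:shift}: adding a constant to the squares of all vertex values maps solutions to solutions, at another point of the secular manifold. This one deformation gives both the absence of atoms and the connectedness of the support.

It matters in that theorem that the coupling is the same at all Robin vertices. Take a star, and place at each leaf a coupling equal to the length of its edge. Then $I_e$ is the square of the value at that leaf, so the analogue of \eqref{eq:g} is identically $2$. In this case $\mu=\delta_2$ for all edge lengths.

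\subsection{Ideas for future work}

\begin{enumerate}
\item We have not tried to find the best constant in \eqref{eq:mean}.
\item When the lengths satisfy some rational relations, Theorem \ref{thm:dist} gives the form of $\mu_\sigma$ but does not locate its atoms. Proposition \ref{prop:counter}(1) shows that symmetries can create them. We do not know a complete classification.
\item Without loops, the endpoints of the support of $\mu_\sigma$ are the extrema of \eqref{eq:g}. It would be interesting to express them through the geometry of the graph.
\end{enumerate}

\end{document}
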